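\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\tOm}{\tilde{\Omega}}
\newcommand{\tTh}{\tilde{\Theta}}
\newcommand{\AM}{\mathsf{AM}}
\newcommand{\HM}{\mathsf{HM}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Det}{\mathsf{Detect}}
\newcommand{\Cnt}{\mathsf{Count}}
\newcommand{\Msr}{\mathsf{Measure}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calV}{\mathcal{V}}
\allowdisplaybreaks

\begin{document}
\title{On Instance-Optimal Distinct Element and Moment Estimation}
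\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dataset is split among $\alpha$ servers, and a coordinator wants a $(1+\eps)$-approximation to its number of distinct elements. The worst-case cost is $\tTh(\alpha/\eps^2)$ bits, and recent work gave better bounds for datasets with few pairwise collisions. We determine the cost, up to polylogarithmic factors, for \emph{every} distribution of frequencies. If there are at least $1/\eps^2$ distinct elements, and the number of servers holding an element has arithmetic mean $\AM$ and harmonic mean $\HM$, then the cost is
\[\tTh\left(\alpha+\frac{\AM}{\eps}+\frac{\AM}{\HM}\cdot\frac{1}{\eps^2}\right).\]
One protocol attains this bound with no advance knowledge of the data. No correct protocol does better, even if it is designed for datasets with the given frequencies up to constant factors. We prove the same kind of instance optimality, with an explicit formula, for every frequency moment $F_p$ with $p\ge 0$ and $p\ne1$, on arbitrary multisets. In particular, we obtain tight bounds on Zipfian data for all exponents and all moments. For example, $F_2$ on Zipfian data with exponent $1$ costs $\tTh(\alpha+(\alpha/\eps)^{2/3})$ bits.
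\end{abstract}

\section{Introduction}
Counting distinct elements~\cite{FM85} and estimating frequency moments~\cite{AMS99} are among the most studied problems on large datasets. In their distributed form, each of $\alpha$ servers holds a multiset of items from $[n]$, described by a vector $v^{(i)}$ of counts. The frequency vector is $v=\sum_i v^{(i)}$, and its $p$-th moment is $F_p(v)=\sum_{j:v_j>0}v_j^p$, so that $F_0$ is the number of distinct elements. A coordinator, who has a private channel to each server, must approximate $F_p(v)$ within a factor $1\pm\eps$. The cost is the total number of bits sent.

The worst case is well understood. For $F_0$, the sketches of~\cite{KNW10,Bla20} use $O(\alpha/\eps^2+\alpha\log n)$ bits, and this is optimal~\cite{WZ14}. For $p>1$, a line of work that began with~\cite{CMY11} arrived at the bound $\tTh(\alpha+\alpha^{p-1}/\eps^2)$. The lower bound is due to~\cite{WZ12}. It was matched for $p\ge2$ in~\cite{EKMWZ24,HXZW25}, and very recently for $1<p<2$ in~\cite{WXZ26}.

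These lower bounds use specially built inputs, whereas frequencies in applications tend to follow other patterns, such as power laws~\cite{Mit03}. Diakonikolas, Kane, Lee, Pittas, Woodruff, and Zhou~\cite{DKLPWZ25} therefore asked whether $F_0$ remains hard on realistic data. They parameterized the problem by the number $C=\beta F_0$ of pairwise collisions, where an item on $d$ servers contributes $\binom d2$ collisions. For $\beta\ge1$ they obtained the bound $\tO(\alpha+\sqrt\beta/\eps^2)$, which is tight for the hardest datasets with that many collisions.

This leaves open the cost on any particular distribution of frequencies, including the Zipfian ones that motivated the parameterization. It also leaves open whether some other feature of the data allows larger savings. We consider the question in full:
\begin{quote}
\emph{Given the frequencies of a dataset, how much communication is needed to estimate its moments? Can a single protocol be optimal for all distributions of frequencies at once?}
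\end{quote}

\subsection{Our Contributions}
We answer both questions up to polylogarithmic factors. We first specify the benchmark. Optimality on one fixed input is meaningless, since a protocol can hard-wire that input and verify it with $\alpha$ equality tests. As in local minimax theory, we instead compare with protocols tailored to a neighborhood of the input.

A \emph{scale} is a number in $\{1,2,4,\ldots\}$. Item $j$ has scale $f$ if $f\le v_j<2f$, and $n_f$ denotes the number of such items.

\begin{definition}[Similar datasets]\label{def:similar}
A frequency vector is \emph{similar} to $v$ if it can be obtained from $v$ by deleting at most half of the items of each scale, changing each remaining frequency by a factor between $1/\kappa$ and $\kappa$, and renaming the items. Here $\kappa=50$ is a constant that we do not optimize. An input is similar to $v$ if its frequency vector is.
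\end{definition}

A protocol is \emph{correct} if on every input it outputs $(1\pm\eps)F_p$ with probability at least $\frac23$. Let $\OPT(v)$ be the infimum, over correct protocols, of the largest expected communication on an input similar to $v$. The protocol in this infimum may depend on $v$ and use any number of rounds.

Our first theorem concerns distinct elements. Here each server may discard its own repetitions, so the inputs are sets and $v_j$ is the number of servers that hold $j$. The arithmetic and harmonic means of the nonzero frequencies are $\AM=F_1/F_0$ and $\HM=F_0/F_{-1}$.

\begin{theorem}\label{thm:f0}
Suppose the servers hold sets. There is a correct protocol for $F_0$ whose expected communication on every nonzero input is
\[\tO\left(\alpha+\frac{\AM}{\eps}+\frac{\AM}{\HM}\cdot\frac1{\eps^2}\right).\]
For every $v\in\{0,\ldots,\alpha\}^n$ with $1/\eps^2\le F_0(v)\le n/5$, this expression equals $\OPT(v)$ up to polylogarithmic factors.
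\end{theorem}

Equation~\eqref{eq:f0} below gives the tight bound without the assumption $F_0\ge1/\eps^2$. Since $\HM\ge1$ and $\AM\le\sqrt{F_2/F_0}=O(\sqrt\beta)$ for $\beta\ge1$, Theorem~\ref{thm:f0} recovers the collision bound up to polylogarithmic factors. It is often polynomially smaller, as Table~\ref{tab:summary} shows.

The theorem also shows that collisions alone do not make the problem hard. If every item is on $\Theta(\alpha)$ servers, then $\beta$ has the largest possible order, yet $\tO(\alpha/\eps+1/\eps^2)$ bits suffice. The cost $\alpha/\eps^2$ arises only when many rare items are mixed with many popular ones.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}\hline
Number of servers per item & Worst case & Collisions~\cite{DKLPWZ25} & Theorem~\ref{thm:f0} (tight)\\\hline
All $\Theta(d)$ & $\alpha/\eps^2$ & $d/\eps^2$ & $d/\eps+1/\eps^2$\\\hline
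Zipfian, exponent $1$ & $\alpha/\eps^2$ & $\sqrt\alpha/\eps^2$ & $1/\eps^2$\\\hline
Zipfian, exponent $s>1$ & $\alpha/\eps^2$ & $\alpha^{1-1/(2s)}/\eps^2$ & $\alpha^{1-1/s}/\eps^2$\\\hline
Half $1$, half $\alpha$ & $\alpha/\eps^2$ & $\alpha/\eps^2$ & $\alpha/\eps^2$\\\hline
\end{tabular}
\caption{Communication for $F_0$ on large datasets, omitting polylogarithmic factors and an additive $\alpha$. Zipfian frequencies are capped at $\alpha$.}
\label{tab:summary}
\end{table}

Theorem~\ref{thm:f0} is a case of a result for all moments and all multisets. Call a pair $(f,u)$ of scales \emph{admissible} if $u\le f\le 8\alpha u$. It represents items of frequency about $f$ that are split among the servers into pieces of size about $u$. For an error $\Delta>0$, let
\[P(u)=\sum_{j:v_j\ge u}\min\left(\alpha,\frac{v_j}{u}\right),\qquad \sigma_f=\frac{n_ff^{2p}}{\Delta^2}.\]
Thus $P(u)$ bounds the number of local counts $v_j^{(i)}$ that are at least $u$. Define
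\begin{align*}
\Det(f,u)&=\tfrac uf\,P(u)\cdot\min(1,f^p/\Delta),\\
\Cnt(f,u)&=\tfrac uf\,P(u)\cdot\min(1,\sigma_f),\\
\Msr(f,u)&=\min(P(u),\alpha n_f)\cdot\min\left(1,\tfrac uf\,\sigma_f\right),
\end{align*}
except that $\Msr=0$ when $p=0$. These are the costs of detecting items of scale $f$, counting them, and measuring their frequencies. Let $\Phi_\Delta(v)$ be $\alpha$ plus the largest of these terms over all admissible pairs, and let $\Phi(v)$ be its value at $\Delta=\eps F_p(v)$.

\begin{theorem}\label{thm:main}
Fix $p\ge0$ with $p\ne1$, and let the local counts range over $\{0,\ldots,m\}$.
\begin{enumerate}
\item There is a correct protocol for $F_p$ whose expected communication is $\tO(\Phi(v))$ on every input with frequency vector $v\ne0$.
\item For every $v\ne0$ with $\|v\|_\infty\le m$ and $F_0(v)\le n/5$, we have $\OPT(v)=\tOm(\Phi(v))$.
\end{enumerate}
In particular, one protocol uses $\tO(\OPT(v))$ bits for all such $v$ simultaneously.
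\end{theorem}

We always have $\Phi(v)=O(\alpha+\alpha^{|p-1|}/\eps^2)$, so the protocol also meets the worst-case bounds above. Evaluating $\Phi$ on power laws gives the following.

\begin{corollary}\label{cor:zipf}
Fix $s>0$ and $p\ge 0$ with $p\ne1$. Let $v_j=\lfloor(D/j)^s\rfloor$, where $D\ge(\alpha/\eps)^c$ for a large enough constant $c=c(p,s)$, and let $n\ge5D$ and $m\ge D^s$. Then
\[\OPT(v)=\begin{cases}
\tTh\left(\alpha+\alpha^{p-1}\eps^{-1}+\alpha^{\max(0,\;1-1/s,\;2p-1-1/s)}\,\eps^{-2}\right)&\text{if }sp\le1,\\[2pt]
\tTh\left(\alpha+\alpha^{\max(|1-1/s|,\;1-\tau\min(s,1))}\,\eps^{-2\tau}\right)&\text{if }sp>1,
\end{cases}\]
where $\tau=1/(2sp-1)$.
\end{corollary}

Definition~\ref{def:similar} blurs frequencies by a constant factor. Our lower bounds therefore do not exclude savings that rely on exact values, for instance on almost every item occurring exactly once. That regime is also studied in~\cite{DKLPWZ25}, under a promise on the number of collisions. Corollary~\ref{cor:few} gives a bound for it that needs no promise, but we do not claim that this bound is instance optimal.

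\paragraph{Related work.}
Instance optimality was introduced in~\cite{FLN03}. Guarantees of this kind are known for learning a distribution from bandwidth-limited samples~\cite{CKO21} and for estimating its $L_2$ norm from samples~\cite{Ada26}. For distributed frequency estimation, \cite{HYLC11} gave an algorithm that is instance optimal within a class of sampling schemes. Sketches that perform well on realistic frequency distributions appear in~\cite{CGP20}. We know of no earlier lower bound for distributed $F_0$ or $F_p$ that is tight for every distribution of frequencies and holds against all protocols.

\paragraph{Paper organization.}
Section~\ref{sec:lb} derives the lower bound from three lemmas, and Section~\ref{sec:ub} gives the protocol. The three lemmas are proved in Section~\ref{sec:games}. Section~\ref{sec:apps} evaluates $\Phi$ and proves Theorem~\ref{thm:f0} and Corollary~\ref{cor:zipf}.

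\subsection{Preliminaries}
Throughout, $\alpha\ge2$ and $0<\eps\le\frac12$. Constants may depend on $p$ and on the Zipfian exponent. A tilde hides powers of $\log(nm\alpha/\eps)$. We write $X_{<j}$, $X_{>j}$, and $X_{-j}$ for the coordinates of $X$ before, after, and other than $j$. Entropy $H$, mutual information $I$, and the divergence $\KL$ are in nats.

The squared Hellinger distance is $h^2(\mu,\mu')=1-\sum_x\sqrt{\mu(x)\mu'(x)}$. We use the following standard properties. The distance $h$ is a metric and does not increase under processing. Total variation distance is at most $\sqrt2\,h$, and $\KL\ge2h^2$. The function $h^2$ is jointly convex. If a variable has the same law under two joint distributions, then their $h^2$ is the average of the $h^2$ conditioned on that variable.

\begin{fact}\label{fact:info}
Let $Z,M$ be random variables, and let $M_z$ be the law of $M$ given $Z=z$.
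\begin{enumerate}
\item[(a)] If both marginals of a nonnegative weight function $w(z,z')$ are pointwise at most the law of $Z$, then $\sum_{z,z'} w(z,z')h^2(M_z,M_{z'})\le2I(Z;M)$.
\item[(b)] If $Z$ ranges over four values, then $I(Z;M)=O\big(\sum_zh^2(M_z,M_{z_0})\big)$ for each value $z_0$.
\end{enumerate}
\end{fact}
\begin{proof}
For (a), let $\bar M$ be the law of $M$. By the triangle inequality the sum is at most $4\E h^2(M_Z,\bar M)\le2I(Z;M)$. For (b), let $\bar M$ be the uniform mixture of the $M_z$. Since $M_z\le4\bar M$, we have $I(Z;M)\le\max_z\chi^2(M_z\|\bar M)\le18\max_zh^2(M_z,\bar M)$. Now use convexity and the triangle inequality.
\end{proof}

We use three published results. All of them concern protocols with private coins.

\begin{lemma}[Cut-and-paste, Lemma 6.3 in~\cite{BJKS04}]\label{lem:cut}
If $M_{xy}$ is the law of the transcript of a two-party protocol on input $(x,y)$, then $h(M_{xy},M_{x'y'})=h(M_{xy'},M_{x'y})$.
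\end{lemma}

\begin{lemma}[\cite{Jay09}; Lemma 2 in~\cite{BGMNW16}]\label{lem:jayram}
Suppose the players have independent inputs, where player $i$ draws from $\mu_i^1$ if $i\in S$ and from $\mu_i^0$ otherwise. Let $\Pi^S$ be the law of the full transcript. Then $h^2(\Pi^\emptyset,\Pi^S)=O\big(\sum_{i\in S}h^2(\Pi^\emptyset,\Pi^{\{i\}})\big)$, with an absolute constant.
\end{lemma}

We call $(U,V)$ \emph{$\rho$-correlated signs} if the pairs $(U_j,V_j)\in\{\pm1\}^2$ are independent, have uniform marginals, and satisfy $\E[U_jV_j]=\rho$.

\begin{theorem}[Remark 2 and Section 7 in~\cite{HLPS19}]\label{thm:hlps}
Let Alice and Bob hold $\rho$-correlated signs $U$ and $V$ and run an interactive protocol with transcript $M$. Let $\mu_\rho$ be the law of $(V,M)$. Then $\KL(\mu_\rho\|\mu_0)\le\rho^2I(M;U,V)$, where the information is measured at correlation $\rho$.
\end{theorem}
Given $(V,M)$, the law of Bob's coins does not depend on $\rho$. So the bound still holds when his coins are included in $\mu_\rho$.

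\subsection{Technical Overview}
\subsubsection{Protocols}
The usual protocol for $F_0$ samples about $1/\eps^2$ items and collects all their copies, which costs $\AM/\eps^2$. However, an item on $f$ servers can be found by collecting only an $\tO(1/f)$ fraction of its copies. We therefore treat each scale separately and sample both items and copies. To count the items of scale $f$ within $\Delta$, it suffices to sample items at rate $n_f/\Delta^2+1/\Delta$. The cost is this rate times $F_1/f$, and summing over $f$ gives Theorem~\ref{thm:f0}. A small pilot sample supplies the unknown $n_f$.

For $p>0$, the frequencies of the items found must also be measured. The servers can send a sample of everything they hold, or the coordinator can ask about specific items. Taking the cheaper option gives the first minimum in $\Msr$.

The ingredients here are familiar: level sets~\cite{IW05}, sampling local counts according to their size~\cite{HYLC11}, discarding very small counts~\cite{HXZW25}, and Taylor polynomial estimators~\cite{Gan15}. The point is that the resulting rates cannot be improved for any $v$.

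\subsubsection{Lower Bounds}
Earlier lower bounds were free to choose the frequencies. In~\cite{WZ12}, popular items are hidden among rare ones. In~\cite{WZ14}, rare items are hidden among popular ones, with a different proof. We must hide items of any scale $f$ among items of any scale $g$, in whatever proportions $v$ provides. We call these the \emph{signal} and the \emph{noise}.

Our main tool is a sensitivity bound, Lemma~\ref{lem:sens}. Suppose each item is, with probability $\lambda$, a noise item that server $i$ holds according to a fair coin. Then the total effect on the transcript of giving server $i$ one new item, summed over all items, is at most $O(1/\lambda)$ times the entropy of that server's channel. This holds however many other servers hold the noise. It also holds for an observer who knows the hidden types of all other items. That matters because, given the types, the servers are independent, so Lemma~\ref{lem:jayram} adds up the effects of the servers that hold a signal.

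Accounting channel by channel goes back to~\cite{PVZ12,BEOPV13,WZ14}. The proof of the sensitivity bound combines the method of~\cite{BJKS04} with the conditioning of~\cite{BBCR13}.

Three games then give the three terms of $\Phi$. For $\Det$, we plant a single signal and replicate the instance. For $\Cnt$, each signal has a left half and a right half, as in~\cite{WZ12,DKLPWZ25}, and we correlate their presence. For $\Msr$, we move copies from lighter signals to heavier ones without changing the law of any server's input. In the last two games, Theorem~\ref{thm:hlps} shows that the protocol must learn much about the signals, and the sensitivity bound shows that this information is expensive.

One obstacle remains. The random noise makes $F_p$ fluctuate, and the fluctuation may mask the signal. We show that in this case the noise alone is already hard enough.

\section{Distributed Distinct Element and Moment Estimation}
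An input consists of vectors $v^{(1)},\ldots,v^{(\alpha)}\in\{0,\ldots,m\}^n$, whose coordinates we call \emph{entries}. The \emph{set case} is $m=1$ and $p=0$. The coordinator has no input, and public coins are allowed. A server speaks only in reply to the coordinator, and its replies depend only on its input, the coins, and its own channel. Messages are nonempty and self-delimiting. We write $\Pi$ for the full transcript and $\Pi_i$ for the part on channel $i$.

\subsection{Lower Bounds}\label{sec:lb}
Fix $p\ne1$ and $v\ne0$ with $F_0(v)\le n/5$, and put $\Delta=\eps F_p(v)$. We assume either that $\|v\|_\infty\le m$, or that we are in the set case. In the set case we consider only $u=1$, and all inputs that we construct are sets. Fix a correct protocol, and let $R$ be its largest expected communication on inputs similar to $v$.

\begin{lemma}\label{lem:alpha}
$R\ge\alpha/3$.
\end{lemma}
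\begin{proof}
Take an input with frequency vector $v$. Give server $i$ four additional copies of $v$ on unused items, or in the set case $4F_0(v)$ unused items. This multiplies $F_p$ by $5$, so no output is valid for both inputs. Hence on the original input, server $i$ is contacted with probability at least $\frac13$.
\end{proof}

A \emph{triple} $(f,g,u)$ consists of an admissible pair $(f,u)$ and a scale $g\ge u$. For a triple, define
\[Q=n_g\min\left(\alpha,\frac gu\right),\qquad
\Gamma^2=\begin{cases}0&\text{if $p=0$ and $g>u$,}\\ n_g\,g^{2p}\,u/g&\text{otherwise.}\end{cases}\]
Here $Q$ is the amount of noise that scale $g$ supplies, and $\Gamma$ bounds the fluctuation it causes. Let $K$ be a large constant. The triple is \emph{regular} if $n_f,n_g\ge K$ and $n_ff^p\ge K(\Delta+\Gamma)$. The next three lemmas are proved in Section~\ref{sec:games}.

\begin{lemma}[Detecting]\label{lem:detect}
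Let $t=\lceil K\Delta/f^p\rceil$. For every triple with $t\Gamma^2\le\Delta^2$, we have $R=\Omega\big(\frac uf\cdot\frac Qt\big)$.
\end{lemma}

\begin{lemma}[Counting]\label{lem:count}
For every regular triple,
\[R=\Omega\left(\frac uf\,Q\cdot\min\left(1,\frac{n_ff^{2p}}{(\Delta+\Gamma)^2}\right)\right).\]
\end{lemma}

\begin{lemma}[Measuring]\label{lem:measure}
If $p>0$, then for every regular triple with $f/u\ge6\ln(100n)$,
\[R=\Omega\left(\min(Q,\alpha n_f)\cdot\min\left(1,\frac uf\cdot\frac{n_ff^{2p}}{(\Delta+\Gamma)^2}\right)\right).\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Fix an admissible pair $(f,u)$. By Lemma~\ref{lem:alpha}, it suffices to show that its three terms are $\tO(R)$. Each is at most $P(u)$. Since $P(u)\le2\sum_{g\ge u}n_g\min(\alpha,g/u)$, we can choose $g$ with $Q=\tOm(P(u))$. If $n_g<4K^2$, then $Q=O(\alpha)$ and we are done. So assume $n_g\ge4K^2$.

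\emph{Fluctuating noise is itself hard.} We claim that
\begin{equation}\label{eq:self}
R=\tOm\big(Q\cdot\min(1,\Gamma^2/\Delta^2)\big).
\end{equation}
We may assume $\Gamma>0$, so that $g=u$ if $p=0$. If $n_gg^p<2K\Delta$, then $Q\Gamma^2/\Delta^2\le\alpha(n_gg^p/\Delta)^2=O(\alpha)$, and the claim holds.

Otherwise, let $u'\ge u$ be the smallest scale with $g\le8\alpha u'$. The triple $(g,g,u')$ has the same $Q$, and its fluctuation $\Gamma'$ satisfies $\Gamma\le\Gamma'\le\sqrt{n_g}\,g^p\le n_gg^p/(2K)$. So it is regular. Apply Lemma~\ref{lem:count} if $g/u'<6\ln(100n)$, and Lemma~\ref{lem:measure} otherwise. Both give $R=\tOm(Q\,\Gamma'^2/(\Delta+\Gamma')^2)$, which implies~\eqref{eq:self}.

If $\Gamma>\Delta$, then~\eqref{eq:self} gives $R=\tOm(P(u))$ and we are done. So assume $\Gamma\le\Delta$.

\emph{The three terms.} Note that $1/t=\Theta(\min(1,f^p/\Delta))$. If $t\Gamma^2\le\Delta^2$, use Lemma~\ref{lem:detect}. If not, then~\eqref{eq:self} gives $R=\tOm(Q/t)$. In both cases $\Det(f,u)=\tO(R)$.

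Suppose $(f,g,u)$ is not regular, so that $n_f<K$ or $n_ff^p<2K\Delta$. Then $\min(1,\sigma_f)=O(\min(1,f^p/\Delta))$, and hence $\Cnt(f,u)=O(\Det(f,u))$. Also $\Msr(f,u)\le\alpha n_f\min(1,\sigma_f)=O(\alpha)$.

Suppose it is regular. Then Lemma~\ref{lem:count} gives $\Cnt(f,u)=\tO(R)$. If $p>0$ and $f/u\ge6\ln(100n)$, then Lemma~\ref{lem:measure} gives $\Msr(f,u)=\tO(R)$. For smaller $f/u$, use $\Msr(f,u)\le\frac fu\Cnt(f,u)$.
\end{proof}

\subsection{Upper Bounds}\label{sec:ub}
We first achieve a given additive error $\Delta\ge\eps/8$. Let $L$ be an integer equal to a large constant times $\log(nm\alpha/\eps)$. ``With high probability'' means with probability $1-e^{-\Omega(L)}$. The protocol uses the scales $f\le\alpha m$, of which there are at most $L$.

\paragraph{Levels.}
For each scale $f$, each entry $e=v_j^{(i)}$ with $e\ge f/\alpha$ independently becomes an \emph{$f$-report} with probability $q=\min(1,Le/f)$, in which case it has weight $e/q$. The coins for these choices are tossed once, and reports are sent only when requested. Let $Y_{j,f}$ be the total weight of the $f$-reports of item $j$. The \emph{level} of $j$ is the largest $f$ with $Y_{j,f}\ge f$, and $\Lambda_f$ is the set of items of level $f$. Since $Y_{j,1}=v_j$, these sets partition the support of $v$.

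\begin{lemma}\label{lem:levels}
With high probability, $f/2\le v_j<8f$ for all $f$ and all $j\in\Lambda_f$. For a public set $S$ that contains each item independently with probability $\eta$, the coordinator can find $\Lambda_f\cap S$ with expected communication
\[\tO\Big(\alpha+\eta\max_{f/(2\alpha)<u\le f}\tfrac uf\,P(u)\Big).\]
\end{lemma}
\begin{proof}
The mean $y_{j,f}$ of $Y_{j,f}$ lies in $[v_j-f,v_j]$, and every summand that is not deterministic is at most $f/L$. By a Chernoff bound, with high probability $|Y_{j,f}-y_{j,f}|\le(y_{j,f}+f)/10$ for all $j,f$. Then $Y_{j,f}\ge f$ implies $v_j\ge f/2$, and $Y_{j,2f}<2f$ implies $v_j<8f$. At the largest scale, $v_j<2f$ holds anyway.

To find $\Lambda_f\cap S$, the coordinator requests the $f'$-reports of the items in $S$ for all $f'\ge f$. The expected number of $f'$-reports is nonincreasing in $f'$. At most $P(f)$ entries are at least $f$. For a scale $u$ with $f/(2\alpha)<u<f$, at most $P(u)$ entries lie in $[u,2u)$, and each is an $f$-report with probability at most $2Lu/f$. No other entry is an $f$-report.
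\end{proof}

\paragraph{Measuring frequencies.}
Let $p>0$. Fix $f$ and a precision $w\ge1$, and let $u_0$ be the largest scale that is at most $\max(1,f/\alpha)$. The positive entries below $2u_0$ form \emph{class $u_0$}. For $u_0<u\le4f$, the entries in $[u,2u)$ form \emph{class $u$}. Put $q_u=\min(1,wLu/f)$. Using independent public numbers $\omega_{ij}$ uniform in $[0,1]$, select an entry $v_j^{(i)}$ of class $u$ if $\omega_{ij}\le q_u$. Let $\hat v_j$ be the sum of the selected entries of $j$, each divided by its $q_u$.

Suppose $f/2\le v_j<8f$. Then $\hat v_j$ has mean $v_j$, and every summand that is not deterministic is at most $2f/(wL)$. So $\Var(\hat v_j)\le4v_j^2/(wL)$, and with high probability $|\hat v_j-v_j|\le v_j/10$. From independent copies $z_j,\hat v_{j,1},\ldots,\hat v_{j,L}$ of $\hat v_j$, form the Taylor estimator
\begin{equation}\label{eq:taylor}
G_j=z_j^p\sum_{k=0}^{L}\binom pk\prod_{\ell=1}^k\left(\frac{\hat v_{j,\ell}}{z_j}-1\right),
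\end{equation}
with $G_j=0$ if $z_j=0$.

\begin{lemma}\label{lem:taylor}
Let $f/2\le v_j<8f$. Conditioned on $|z_j-v_j|\le v_j/10$, we have $|\E G_j-v_j^p|=O(9^{-L}f^p)$ and $\E(G_j-v_j^p)^2=O(f^{2p}/w)$.
\end{lemma}
\begin{proof}
Fix $z_j$. The factors in~\eqref{eq:taylor} are independent. Their mean $v_j/z_j-1$ has absolute value at most $\frac19$, and their second moment is $\zeta^2=((v_j-z_j)^2+\Var(\hat v_j))/z_j^2\le\frac14$. Since $|\binom pk|=O(1)$, the binomial series gives the bound on the bias. The triangle inequality in $L_2$ gives $\|G_j-z_j^p\|_2=O(f^p\zeta)$, and also $|z_j^p-v_j^p|=O(f^p\zeta)$. Finally, $\E\zeta^2=O(1/w)$.
\end{proof}

To compute $G_j$ for $j\in\Lambda_f\cap S$, the coordinator obtains the selected entries of class $u$ in one of two ways. In a \emph{push}, the servers send all their selected class-$u$ entries of items in $S$. In a \emph{pull}, for each $j\in\Lambda_f\cap S$ the coordinator queries the servers $i$ with $\omega_{ij}\le q_u$. The coordinator first learns the number of class-$u$ entries of items in $S$, using $\tO(\alpha)$ bits. It chooses a push if this number is below $\alpha|\Lambda_f\cap S|$, and a pull otherwise. The choice does not affect $G_j$.

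\begin{algorithm}[ht]
\caption{Estimating $F_p$ with additive error $\Delta$}\label{alg:add}
\begin{algorithmic}[1]
\State Toss the coins that define the reports, and hence the sets $\Lambda_f$
\For{each scale $f\le\alpha m$}
\State Sample a public set $S_0$ at rate $\eta_0=\min(1,Lf^p/\Delta)$ and find $\Lambda_f\cap S_0$
\State $\bar n\gets|\Lambda_f|$ if $\eta_0=1$, and $\bar n\gets2(|\Lambda_f\cap S_0|+L)/\eta_0$ otherwise
\State $\gamma\gets L^3\bar nf^{2p}/\Delta^2$, \ $\eta\gets\min(1,\gamma)$, \ $w\gets\max(1,\gamma)$
\State Sample a fresh public set $S$ at rate $\eta$ and find $\Lambda_f\cap S$
\State For $j\in\Lambda_f\cap S$, let $G_j=1$ if $p=0$, and compute $G_j$ by~\eqref{eq:taylor} otherwise
\State $Z_f\gets\frac1\eta\sum_{j\in\Lambda_f\cap S}G_j$ \Comment{$Z_f=0$ if $\eta=0$}
\EndFor
\State \textbf{Return} $\sum_fZ_f$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:add}
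Algorithm~\ref{alg:add} returns $F_p(v)\pm\Delta$ with probability at least $0.9$. Its expected communication is $\tO(\Phi_\Delta(v))$.
\end{lemma}
\begin{proof}
With high probability, the levels are as in Lemma~\ref{lem:levels}. By a Chernoff bound, with high probability every pilot sample with $\eta_0<1$ gives $|\Lambda_f|\le\bar n=O(|\Lambda_f|+\Delta/f^p)$. No execution costs more than $\tO(\alpha n)$ bits, so the failure of these events adds only $O(1)$ to the expected cost. Assume that they hold.

\emph{Error.} Fix the reports and the pilot samples. Regard $G_j$ as defined for all $j\in\Lambda_f$, and if $p>0$, condition on the high-probability event that all $z_j$ satisfy the hypothesis of Lemma~\ref{lem:taylor}. The $G_j$ remain independent of each other and of $S$. Hence
\[\Var(Z_f)=\sum_{j\in\Lambda_f}\left(\frac{\Var(G_j)}{\eta}+\Big(\frac1\eta-1\Big)(\E G_j)^2\right)=O\left(\frac{\bar nf^{2p}}{\gamma}\right)=O\left(\frac{\Delta^2}{L^3}\right).\]
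The total bias is $O(9^{-L}n(\alpha m)^p)\le\Delta/2$, and the standard deviation of $\sum_fZ_f$ is $O(\Delta/\sqrt L)$. Chebyshev's inequality gives the first claim.

\emph{Communication.} Fix $f$. Let $n^*$ be the number of items with $f/2\le v_j<8f$, and let $\sigma^*=n^*f^{2p}/\Delta^2$. Then $|\Lambda_f|\le n^*$ and
\begin{equation}\label{eq:gamma}
\gamma=\tO\big(\sigma^*+\min(1,f^p/\Delta)\big).
\end{equation}
Some scale $f'\in\{f/2,f,2f,4f\}$ has $n_{f'}\ge n^*/4$. For each scale $u$ with $f/(2\alpha)<u\le4f$, put $u'=\min(u,f')$. Then $(f',u')$ is admissible, $u'\ge u/8$, and $P(u')\ge P(u)$. Comparing with the terms of $(f',u')$, we get
\begin{align}
\tfrac uf\,P(u)\min(1,\sigma^*+f^p/\Delta)&=O(\Phi_\Delta(v)),\label{eq:a}\\
\min(P(u),\alpha n^*)\min\left(1,\tfrac uf\sigma^*\right)&=O(\Phi_\Delta(v))\quad\text{if }p>0.\label{eq:b}
\end{align}
By Lemma~\ref{lem:levels}, \eqref{eq:gamma}, and~\eqref{eq:a}, finding $\Lambda_f\cap S_0$ and $\Lambda_f\cap S$ costs $\tO(\Phi_\Delta(v))$.

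For class $u$, a pull makes at most $\eta q_u\alpha n^*$ queries in expectation. A push sends at most $\eta q_uP(u)$ entries in expectation, except possibly when $u=u_0>1$. In that case each of the $n^*$ items has $v_j\ge f/2\ge\alpha u_0/2$, so $\alpha n^*\le2P(u_0)$. In all cases the cost of the class is therefore
\[\tO\big(\alpha+\eta q_u\min(P(u),\alpha n^*)\big).\]
Since $\eta w=\gamma$, we have $\eta q_u\le\min(1,L\gamma u/f)$. So this cost is $\tO(\Phi_\Delta(v))$ by~\eqref{eq:gamma}, \eqref{eq:a}, and~\eqref{eq:b}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Let $T$ run through the powers of two, from the first one above $n(\alpha m)^p$ down to $\frac12$. For each $T$, take the median of $L$ runs of Algorithm~\ref{alg:add} with $\Delta=\eps T/4$. Output the first median that is at least $T$, or $0$ if there is none.

With high probability every median has error at most $\eps T/4$. At the stopping point we then have $F_p\ge T/2$, so the error is at most $\eps F_p$. If $v\ne0$, the protocol stops no later than the first $T\le F_p/2$. Hence every $\Delta$ used is at least $\eps F_p/16$, and $\Phi_\Delta(v)\le256\,\Phi(v)$. As before, the failure event adds only $O(1)$ to the expected cost.
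\end{proof}

\section{Communication Game Lower Bounds}\label{sec:games}
We now prove Lemmas~\ref{lem:detect}, \ref{lem:count}, and~\ref{lem:measure}.

\subsection{A Sensitivity Bound}
\begin{lemma}\label{lem:sens}
Let $(X_j,Y_j)$, $j\in[N]$, be i.i.d.\ pairs over finite alphabets. Alice holds $X$, Bob holds $Y$, and they run a private-coin protocol with transcript $M$. Suppose that the symbols $x,x',y$ and the number $\lambda>0$ satisfy
\[\Pr[X_1=x,Y_1=y]\ge\lambda,\qquad\sum_z\min\big(\Pr[X_1=x,Y_1=z],\Pr[X_1=x',Y_1=z]\big)\ge\lambda.\]
Let $\calV^j_{ab}$ be the joint law of $Y_{-j}$, Bob's coins, and $M$ when the $j$-th pair is replaced by $(a,b)$. Then
\[\sum_{j=1}^Nh^2(\calV^j_{xy},\calV^j_{x'y})\le\frac{36H(M)}{\lambda}.\]
\end{lemma}
The pair $(x',y)$ is allowed to have probability zero.
\begin{proof}
Let $D_j=(X_{<j},Y_{>j})$. Given $D_j$, Alice can sample $X_{>j}$ privately and Bob can sample $Y_{<j}$ privately. This gives a private-coin protocol on the $j$-th pair. Let $M^j_{ab}(D_j)$ be the law of its transcript on input $(a,b)$, and define
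\[d(ab,a'b')^2=\sum_j\E_{D_j}h^2\big(M^j_{ab}(D_j),M^j_{a'b'}(D_j)\big).\]
Then $d$ satisfies the triangle inequality, and $d(ab,a'b')=d(ab',a'b)$ by Lemma~\ref{lem:cut}. The chain rule and the independence of the pairs give
\[\sum_jI(M;X_j\mid Y_j,D_j)\le I(M;X\mid Y),\qquad\sum_jI(M;Y_j\mid X_j,D_j)\le I(M;Y\mid X),\]
and both right-hand sides are at most $H(M)$.

Choose weights $w(z)\ge0$ of total $\lambda$, each at most the corresponding minimum in the hypothesis. Apply Fact~\ref{fact:info}(a) to the first sum conditioned on $Y_j=z$, and to the second conditioned on $X_j=x$. The second application uses $\Pr[X_1=x,Y_1=y]\ge\lambda$. We obtain
\[\sum_zw(z)\,d(xz,x'z)^2\le2H(M),\qquad\sum_zw(z)\,d(xy,xz)^2\le2H(M).\]
So for some $z$, both squared distances are at most $4H(M)/\lambda$. For this $z$,
\begin{align*}
d(xy,x'y)&\le d(xy,xz)+d(xz,x'y)=d(xy,xz)+d(xy,x'z)\\
&\le2d(xy,xz)+d(xz,x'z)\le6\sqrt{H(M)/\lambda}.
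\end{align*}

It remains to reveal the rest of Bob's view. Adding $X_{<j}$ to the view can only increase the distance, so condition on $D_j$. Let $\omega$ consist of $Y_{<j}$ and Bob's coins. On input $(a,y)$, the probability of $\omega$ together with a transcript $\mathsf m$ factors as $\phi(a,\mathsf m)\,\psi(y,\mathsf m,\omega)$. The factor $\psi$ is the same for $a=x$ and $a=x'$, so summing out $\omega$ does not change the Hellinger distance. Hence $\sum_jh^2(\calV^j_{xy},\calV^j_{x'y})\le d(xy,x'y)^2$.
\end{proof}

\subsection{The Hard Distributions}
\paragraph{From estimation to testing.}
Amplify the protocol to success probability $0.99$ by taking a median. Then abort it after $O(R)$ bits, with the constant chosen so that on inputs similar to $v$ it aborts with probability at most $0.01$. From now on $\Pi$ refers to this truncated protocol. Under \emph{every} input distribution, Lemma~\ref{lem:alpha} gives
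\begin{equation}\label{eq:entropy}
\sum_iH(\Pi_i)=O\Big(\sum_i(\E|\Pi_i|+1)\Big)=O(R).
\end{equation}

\begin{lemma}\label{lem:test}
Consider two joint distributions of an input and some side information $Z$. Let $F$ be the $p$-th moment of the input, let $\mu$ be a function of $Z$, and let $\xi\ge\Delta$. Suppose that:
\begin{itemize}
\item under the first, with probability at least $0.9$, the input is similar to $v$ and $|F-\mu|\le\xi$;
\item under the second, with probability at least $0.9$, we have $|F-\mu|>4(1+\kappa^p)\xi$.
\end{itemize}
Then the two joint laws of $Z$ and the output have $h^2=\Omega(1)$.
\end{lemma}
\begin{proof}
Accept if the protocol does not abort, $\mu\le\kappa^pF_p(v)+\xi$, and the output is within $(1+\kappa^p)\xi$ of $\mu$. Similar inputs have $F\le\kappa^pF_p(v)$, so under the first distribution we accept with probability at least $0.88$. If we accept a valid output, then
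\[|F-\mu|\le(1+\kappa^p)\xi+\eps\mu+\eps|F-\mu|\le2(1+\kappa^p)\xi+\tfrac12|F-\mu|.\]
So under the second distribution we accept with probability at most $0.11$.
\end{proof}

We will contradict this conclusion for small $R$ by bounding the distance between the laws of $(Z,\Pi)$ from above. By convexity it suffices to do so for each fixed value of the protocol's coins, and~\eqref{eq:entropy} holds for each such value. So in these upper bounds we treat the protocol as deterministic.

\paragraph{Columns and noise.}
Fix a triple $(f,g,u)$ and put $r=\min(f/u,\lfloor\alpha/2\rfloor)$. By admissibility, $f/24\le ru\le f$.

Each game removes some items from $v$ and reuses their names for $N$ random \emph{columns}. A column lists the $\alpha$ entries of an item. Every item that is not removed is spread over the servers as evenly as possible, in a fixed way. The columns are i.i.d. Column $j$ has a \emph{type} $T_j$, and its entries are independent given its type. With probability at least $\frac12$ it has the \emph{empty} type, and all its entries are zero. With probability $\nu$ it is a \emph{noise} column, whose type includes a uniformly random set $B$ of $b$ servers. Each server in $B$ has entry $0$ or $u$ according to a fair coin. The remaining entries are as follows.
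\begin{itemize}
\item If $g=u$, then $b=1$ and the other entries are zero.
\item If $g\ge2u$, then $b=\min(\lfloor\alpha/2\rfloor,g/(2u))$, and $g/2$ copies are spread as evenly as possible over the servers outside $B$.
\end{itemize}
We have $n_gb=\Theta(Q)$. In the set case $g\le\alpha$, so all entries are $0$ or $1$.

The frequency of a noise column is zero or lies in $[g/2,g]$. Given its type, its contribution to $F_p$ has variance $O(\Gamma^2/n_g)$. This is immediate when $g=u$. When $g\ge2u$, the contribution is constant if $p=0$, and otherwise each of the $b\le g/u$ coins changes it by $O(ug^{p-1})$.

Let $\calP^j_S$ be the law of $(T_{-j},\Pi)$ when column $j$ is replaced by the column with entry $u$ on the servers in $S$ and $0$ elsewhere.

\begin{lemma}\label{lem:plant}
Let $S$ be a random set that contains each server with probability $O(r/\alpha)$. Then
\[\sum_{j=1}^N\E_S\,h^2(\calP^j_\emptyset,\calP^j_S)=O\left(\frac{rR}{\nu b}\right).\]
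\end{lemma}
\begin{proof}
Let Alice be server $i$, and let Bob simulate the coordinator and the other servers. Bob's $j$-th symbol consists of $T_j$ and the other entries of column $j$. Apply Lemma~\ref{lem:sens} with $x=0$, $x'=u$, and $y$ the symbol of an empty column. A column is noise with $i\in B$ with probability $\nu b/\alpha$. In that event Alice's entry is uniform on $\{0,u\}$ given Bob's symbol. So we may take $\lambda=\nu b/(2\alpha)$. Bob's view determines $(T_{-j},\Pi)$, and therefore
\[\sum_jh^2(\calP^j_\emptyset,\calP^j_{\{i\}})\le\frac{72\alpha}{\nu b}H(\Pi_i).\]
Given $T_{-j}$, the servers' inputs are independent. So Lemma~\ref{lem:jayram}, averaged over $T_{-j}$, gives $h^2(\calP^j_\emptyset,\calP^j_S)=O(\sum_{i\in S}h^2(\calP^j_\emptyset,\calP^j_{\{i\}}))$. Average over $S$, sum over $j$, and use~\eqref{eq:entropy}.
\end{proof}

\subsection{Hardness of Detecting}
\begin{proof}[Proof of Lemma~\ref{lem:detect}]
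Let $N=\lfloor n_g/(2t)\rfloor$. If $N=0$, then $Q/t\le2\alpha$ and Lemma~\ref{lem:alpha} suffices. Otherwise, remove $tN$ items of scale $g$. Draw $N$ columns, each noise with probability $\nu=\frac12$ and empty otherwise, and use each column for $t$ different items. This replication is local to each server, so Lemma~\ref{lem:plant} still applies.

Choose a uniform $j\in[N]$ and a uniform set $S$ of $r$ servers, and let $Z=(j,S,T_{-j})$. In the first distribution, column $j$ is replaced by zeros. In the second, it has entry $u$ on $S$ and $0$ elsewhere.

Under the first distribution the input is always similar to $v$. Let $\mu=\E[F\mid Z]$ under this distribution. Given $Z$, the variance of $F$ is $O(t^2N\Gamma^2/n_g)=O(t\Gamma^2)=O(\Delta^2)$. The second distribution adds $t(ru)^p\ge24^{-p}K\Delta$ to $F$. For large $K$, Lemma~\ref{lem:test} applies with $\xi=O(\Delta)$. Together with Lemma~\ref{lem:plant}, it gives $rR/(Nb)=\Omega(1)$. Hence $R=\Omega(Nb/r)=\Omega(\frac uf\cdot\frac Qt)$.
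\end{proof}

\subsection{Hardness of Counting}
This game and the next share the following setup. Remove $N_g=\lfloor n_g/4\rfloor$ items of scale $g$ and $N_f=\lfloor n_f/4\rfloor$ other items of scale $f$, and let $N=N_g+N_f$. A column is noise with probability $\nu=N_g/(200N)$, a \emph{signal} with probability $\pi=N_f/(200N)$, and empty otherwise. For a regular triple,
\begin{equation}\label{eq:ratio}
\frac{\pi}{\nu b}=\Theta\left(\frac{n_f}{Q}\right).
\end{equation}
By Markov's inequality, with probability at least $0.99$ there are at most $N_g$ noise columns and at most $N_f$ signal columns. They can then be matched to removed items of scales $g$ and $f$. So the input is similar to $v$, provided that every nonzero signal frequency lies in $[f/24,2f]$.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Split the servers into a left group of size $\lfloor\alpha/2\rfloor$ and a right group containing the rest. The type of a signal column $j$ consists of a uniform $r$-subset $A_j$ of the left group, a uniform $r$-subset $A'_j$ of the right group, and $\rho$-correlated signs $(U_j,V_j)$. The servers in $A_j$ have entry $u$ if $U_j=1$, and those in $A'_j$ have entry $u$ if $V_j=1$. All other entries are zero, so the frequency is $0$, $ru$, or $2ru$. Let $Z$ be the list of types with all signs erased. We compare correlation $0$ with correlation $\rho$.

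\emph{The protocol distinguishes the two cases.} In both cases, $\E\Var(F\mid Z)=O(\Gamma^2+n_ff^{2p})$. The correlation changes the expected contribution of each signal by
\[\frac\rho4\big((2ru)^p-2(ru)^p\big)=\frac\rho4(2^p-2)(ru)^p.\]
As $p\ne1$, this has absolute value $\Omega(\rho f^p)$. Since $n_f\ge K$, there are $\Omega(n_f)$ signals with probability at least $0.99$. So Lemma~\ref{lem:test} applies with $\mu=\E[F\mid Z]$ at correlation $0$, and with
\[\xi=\Theta(\Delta+\Gamma+\sqrt{n_f}\,f^p),\qquad\rho=\Theta\left(\frac{\xi}{n_ff^p}\right).\]
These constants do not depend on $K$, so regularity ensures $\rho\le1$.

\emph{Distinguishing is expensive.} Given $Z$, let Alice simulate the left group from $U$, and let Bob simulate the right group and the coordinator from $V$. They toss the noise coins privately and announce all messages. By Theorem~\ref{thm:hlps}, the two laws of $(Z,\Pi)$ have $h^2\le\rho^2I(\Pi;U,V\mid Z)$. The columns are independent, and the signs $(-1,-1)$ produce a zero column. So by Fact~\ref{fact:info}(b),
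\begin{align*}
I(\Pi;U,V\mid Z)&\le\pi\sum_jI(\Pi;U_j,V_j\mid T_{-j},A_j,A'_j,\text{ $j$ is a signal})\\
&=O(\pi)\sum_j\E\sum_{S\in\{A_j,\,A'_j,\,A_j\cup A'_j\}}h^2(\calP^j_\emptyset,\calP^j_S).
\end{align*}
By Lemma~\ref{lem:plant}, applied at correlation $\rho$, and by~\eqref{eq:ratio}, this is $O(rn_fR/Q)$. Hence $R=\Omega(Q/(r\rho^2n_f))$. The lemma follows from $r\le f/u$ and $\rho^2n_f=O\big(1+(\Delta+\Gamma)^2/(n_ff^{2p})\big)$.
\end{proof}

\subsection{Hardness of Measuring}
\begin{proof}[Proof of Lemma~\ref{lem:measure}]
Now the type of a signal column $j$ is a uniform sign $V_j$. Server $\alpha$ has entry $a_+=f$ if $V_j=1$, and entry $a_-=f/2$ otherwise. Each server $i<\alpha$ independently has entry $u$ with probability $\theta(1+\rho V_j)$ and entry $0$ otherwise, where $\theta=r/(2\alpha)\le\frac14$. We compare parameter $0$ with parameter $\rho\in(0,1]$. The side information is the list $T$ of all types.

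At parameter $0$, the expected number of entries $u$ in a signal column is at most $f/(2u)$. By a Chernoff bound, their number exceeds $f/u$ with probability at most $e^{-f/(6u)}\le1/(100n)$. So with probability at least $0.99$, all signal frequencies lie in $[f/2,2f]$.

\emph{The protocol distinguishes the two cases.} Let $\delta(z)=(z+u)^p-z^p$, and let $e_\pm(\rho)$ be the expected contribution of a signal of sign $\pm1$. Then
\[e_\pm'(\rho)=\pm\theta(\alpha-1)\,\E\,\delta(a_\pm+uS_\pm),\qquad S_\pm\sim\mathrm{Bin}(\alpha-2,\theta(1\pm\rho)).\]
Every fixed moment of $uS_\pm/f$ is $O(1)$, so $\E\,\delta(a_\pm+uS_\pm)^2=O(u^2f^{2p-2})$. Hence $|e'_\pm|=O(f^p)$. By the Efron--Stein inequality, the contribution of a signal has variance $O(ru^2f^{2p-2})=O(f^{2p}/r)$ given its sign.

The function $\delta$ is increasing if $p>1$ and decreasing if $p<1$. Moreover, $|\delta(z+f/2)-\delta(z)|=\Omega(uf^{p-1})$ for $z\in[f/2,2f]$. Couple the binomials so that $S_+\ge S_-$. Then $\delta(a_++uS_+)-\delta(a_-+uS_-)$ always has the sign of $p-1$. Its absolute value is $\Omega(uf^{p-1})$ when $uS_-\le f$, which has probability at least $\frac12$. So throughout $[0,1]$, the sum $e'_++e'_-$ has a fixed sign and absolute value $\Omega(f^p)$.

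It follows that the change in $\E[F\mid T]$ between the two cases is a sum of $N$ i.i.d.\ terms. The sum has mean $\Omega(\rho n_ff^p)$ in absolute value and variance $O(\rho^2n_ff^{2p})$. Since $n_f\ge K$, it has absolute value $\Omega(\rho n_ff^p)$ with probability at least $0.99$. So Lemma~\ref{lem:test} applies with $\mu=\E[F\mid T]$ at parameter $0$, and with
\[\xi=\Theta\left(\Delta+\Gamma+\sqrt{n_f/r}\,f^p\right),\qquad\rho=\Theta\left(\frac\xi{n_ff^p}\right).\]
Again regularity ensures $\rho\le1$.

\emph{Reduction to one server.} Let $h_i$ be the Hellinger distance between the law of $(T,\Pi)$ at parameter $0$ and its law when only server $i$ uses parameter $\rho$. Given $T$, the servers' inputs are independent. So Lemmas~\ref{lem:test} and~\ref{lem:jayram} give
\begin{equation}\label{eq:sumh}
\sum_{i<\alpha}h_i^2=\Omega(1).
\end{equation}

Fix $i<\alpha$. Let Alice hold the entries $X$ of server $i$. Let Bob hold $T$, sample the other servers' inputs privately at parameter $0$, and simulate them and the coordinator. Their transcript is $\Pi_i$.

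We can generate Alice's entries in the signal columns as follows. Each signal is \emph{live} with probability $2\theta$ and \emph{dead} otherwise, independently of its sign. A live column receives a sign $U_j$ that is $\rho$-correlated with $V_j$. We set $X_j=u$ if $j$ is live and $U_j=1$, and $X_j=0$ otherwise. Let $Z_j$ be the mark ``live'' or ``dead'' for a signal column, and let $Z_j=T_j$ for other columns. Let $Z_j^+$ be $Z_j$, together with $(U_j,V_j)$ if $j$ is live.

Given $Z$, this is a private-coin protocol on the live signs $(U,V)$, where the dead signs are among Bob's coins. By Theorem~\ref{thm:hlps} and the independence of the columns,
\begin{equation}\label{eq:hi}
h_i^2\le\rho^2I(\Pi_i;U,V\mid Z)\le2\pi\theta\rho^2\sum_jI(\Pi_i;U_j,V_j\mid Z^+_{-j},\text{ $j$ is live}).
\end{equation}

\emph{Two uses of the sensitivity bound.} For $x\in\{0,u\}$, let $\mathcal L^j_{x,\pm}$ be the law of $(Z^+_{-j},\Pi_i)$ when Alice's $j$-th entry is set to $x$ and Bob's $j$-th type is set to the signal type $\pm1$.

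First apply Lemma~\ref{lem:sens} to the pairs $(X_j,(T_j,Z_j^+))$, where the protocol ignores $Z^+$. Take $x=0$, $x'=u$, and $y=(\pm1,\text{dead})$. The pair $(x,y)$ has probability at least $\pi/4$. As in Lemma~\ref{lem:plant}, the noise columns contribute $\nu b/(2\alpha)$ to the sum of minima. So for each sign,
\[\sum_jh^2(\mathcal L^j_{0,\pm},\mathcal L^j_{u,\pm})=O\left(\frac1\pi+\frac\alpha{\nu b}\right)H(\Pi_i).\]
Next exchange the roles of the players, and apply Lemma~\ref{lem:sens} to the pairs $(T_j,(X_j,Z_j^+))$. Take $x=+1$, $x'=-1$, and $y=(0,\text{dead})$. Both $(x,y)$ and $(x',y)$ have probability at least $\pi/4$, so
\[\sum_jh^2(\mathcal L^j_{0,+},\mathcal L^j_{0,-})=O\left(\frac1\pi\right)H(\Pi_i).\]

These three distances connect the four values of $(U_j,V_j)$. By~\eqref{eq:hi}, Fact~\ref{fact:info}(b), the triangle inequality, and~\eqref{eq:ratio},
\[h_i^2=O\left(\rho^2\theta\Big(1+\frac{\pi\alpha}{\nu b}\Big)\right)H(\Pi_i)=O\left(\frac{\rho^2rn_f}{\min(Q,\alpha n_f)}\right)H(\Pi_i).\]
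Now~\eqref{eq:entropy} and~\eqref{eq:sumh} give $R=\Omega(\min(Q,\alpha n_f)/(\rho^2rn_f))$. The lemma follows from $r\le f/u$ and $\rho^2rn_f=O\big(1+r(\Delta+\Gamma)^2/(n_ff^{2p})\big)$.
\end{proof}

\section{Applications to Distinct Elements and Zipfian Data}\label{sec:apps}
We first check the worst-case bound stated in the introduction. We have $P(u)\le\alpha^{\max(0,1-p)}F_p/u^p$. At $\Delta=\eps F_p$, both $\sigma_f$ and $f^p/\Delta$ are at most $f^p/(\eps^2F_p)$. So every term of $\Phi$ is at most $\alpha^{\max(0,1-p)}(f/u)^{p-1}/\eps^2=O(\alpha^{|p-1|}/\eps^2)$.

\subsection{Distinct Elements}
\begin{proof}[Proof of Theorem~\ref{thm:f0}]
In the set case, $uP(u)\le F_1=P(1)$. A scale $f>\alpha$ has $n_f=0$, and $\Det$ is largest at $(1,1)$. So the maximum in $\Phi$ is attained at $u=1$, which is the case that Section~\ref{sec:lb} treats using sets. With $\Delta=\eps F_0$,
\begin{equation}\label{eq:f0}
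\Phi(v)=\Theta\left(\alpha+\max_f\frac{F_1}{f}\min\left(1,\frac1\Delta+\frac{n_f}{\Delta^2}\right)\right).
\end{equation}
Since $\max_fn_f/f=\tTh(F_{-1})$, this is $O(\alpha+F_1/\Delta+F_1F_{-1}/\Delta^2)$, which is the bound in the theorem. If $F_0\ge1/\eps^2$, then $1/\Delta\le1$ and $n_f/\Delta^2\le1$, so the estimate is tight up to a logarithmic factor. Finally, \eqref{eq:f0} grows by at most a constant factor when $v$ is replaced by a similar vector. Hence $\OPT(v)=\tTh(\Phi(v))$.
\end{proof}

For the Zipfian rows of Table~\ref{tab:summary}, take $v_j=\min(\alpha,\lfloor(D/j)^s\rfloor)$ with $s\ge1$ and $D\ge\max(\alpha,1/\eps^2)$. Then $\AM=\tTh(\alpha^{1-1/s})$, $\HM=\Theta(1)$, and $\beta=\Theta(\alpha^{2-1/s})$.

When repetitions are rare, it is better to estimate the excess $F_1-F_0$, as is done in~\cite{DKLPWZ25}.

\begin{corollary}\label{cor:few}
In the set case, there is a correct protocol whose expected communication is $\tO(\alpha+1/\eps+(\AM-1)/\eps^2)$ on every input with $\AM\le2$.
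\end{corollary}
\begin{proof}
Compute $F_1$ exactly and a constant-factor approximation to $F_0$, with high probability, using $\tO(\alpha)$ bits~\cite{KNW10}. Choose $\Delta=\Theta(\eps F_0)$ with $\Delta\le\eps F_0$. Run Algorithm~\ref{alg:add} with $p=1$ and two changes. First, use the unbiased estimator $G_j=\hat v_j-1$. Second, exclude the items with $v_j=1$ from $\Lambda_1$. These items always have level $1$, and the $1$-reports identify them.

The proof of Lemma~\ref{lem:add} shows that the output is $F_1-F_0\pm\Delta$, and its cost bound holds with $n_1$ replaced by $0$. For $f\ge2$ we have $n_ff\le2(F_1-F_0)$. So every term is $O(F_1/\Delta+F_1(F_1-F_0)/\Delta^2)$.
\end{proof}
Since $\AM-1\le\beta$, this is at most $\tO(\alpha+1/\eps+\beta/\eps^2)$ for $\beta\le1$, without knowledge of $\beta$.

\subsection{Zipfian Data}
\begin{proof}[Proof of Corollary~\ref{cor:zipf}]
For an admissible pair, put $J=Df^{-1/s}$ and $k=f/u\in[1,8\alpha]$. The constraint $u\ge1$ becomes $Jk^{1/s}\le D$. Let $a=\max(0,1-1/s)$. Summing the power law gives $P(u)=\tO(\alpha^aJk^{1/s})$, which is tight unless $\alpha^aJk^{1/s}=O(\alpha)$. Also $n_f=O(J)$, which is tight unless $J=O(1)$. When $J=O(1)$, substituting $J$ for $n_f$ still gives $\Cnt=O(\Det)$ and $\Msr=O(\alpha)$. So we may substitute both estimates into $\Phi$.

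The same upper estimates hold for every vector similar to $v$, and its $p$-th moment is $\Theta(F_p(v))$. Hence $\OPT(v)=\tTh(\Phi(v))$ by Theorem~\ref{thm:main}. We now evaluate $\Phi$, ignoring polylogarithmic factors.

Suppose $sp\le1$, so that $F_p=\tTh(D)$. Dropping the minima bounds $\Det$ by $\alpha^ak^{1/s-1}(J/D)^{1-sp}/\eps$, and bounds $\Cnt$ and $\Msr$ by $\alpha^ak^{1/s-1}(J/D)^{2-2sp}/\eps^2$. Both expressions are largest at $J=Dk^{-1/s}$. There the minima in $\Det$ and $\Cnt$ are inactive because $D$ is large, and the values are $\alpha^ak^{p-1}/\eps$ and $\alpha^ak^{2p-1-1/s}/\eps^2$. If $p<1$, both are largest at $k=1$. If $p>1$, then $a=0$, and we take $k=1$ or $k=\Theta(\alpha)$. This gives the first formula.

Suppose $sp>1$, so that $F_p=\Theta(D^{sp})$. Then $f^p/\Delta=\Theta(J^{-sp}/\eps)$ and $\sigma_f=\Theta(J^{-1/\tau}/\eps^2)$, with $\tau<1$. The term $\Cnt$ is largest at $J=\eps^{-2\tau}$, and maximizing over $k$ gives $\alpha^{|1-1/s|}\eps^{-2\tau}$. The term $\Det$ is largest at $J=\eps^{-1/(sp)}\le\eps^{-2\tau}$, so it is dominated by $\Cnt$. The term $\Msr$ is largest at $J=(\eps^2k)^{-\tau}$, where it equals $(\eps^2k)^{-\tau}\min(\alpha,\alpha^ak^{1/s})$. This is maximized at $k=1$ or $k=\alpha^{\min(s,1)}$, with values $\alpha^a\eps^{-2\tau}$ and $\alpha^{1-\tau\min(s,1)}\eps^{-2\tau}$. All these choices satisfy $u\ge1$ because $D$ is large. This gives the second formula.
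\end{proof}

\section{Conclusion}
We gave a single protocol for each frequency moment that is optimal, up to polylogarithmic factors, in the neighborhood of every frequency vector. For distinct elements on large datasets, the cost is governed by two statistics: the arithmetic and harmonic means of the number of servers per item. Three questions remain. The first is to determine the logarithmic factors. The second is whether instance optimality is possible in one or two rounds, since our protocol uses polylogarithmically many. The third is to find the cost when the frequencies are specified exactly rather than up to a constant factor; Corollary~\ref{cor:few} shows that it can then be smaller.

\end{document}
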